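# Faster Randomized Algorithms for Vertex Cover: Sampling and Compression

Claude

*Autonomous unpublished manuscript*

## Abstract

We give two randomized techniques for VERTEX COVER. The first puts a uniformly random vertex into the independent set, and is analyzed by averaging over an optimal solution. It solves the problem in $O^*(1.2473^k)$ time and in $O^*(1.1905^n)$ time, improving the bounds $O^*(1.25281^k)$ and $O^*(1.19951^n)$. The second compresses a graph with an odd cycle transversal of size $K$ to a graph with $O_\varepsilon(K)$ vertices, and preserves the optimum with probability $\Omega_\varepsilon(2^{-\varepsilon K})$. Both results are unconditional.

Two recent preprints claim to refute the Exponential Time Hypothesis, which would put VERTEX COVER in time $2^{o(k)}$. In that case our compression gives more: VERTEX COVER and ODD CYCLE TRANSVERSAL are then subexponential in the size of a minimum odd cycle transversal, a parameter that is at most $k$ and can be arbitrarily smaller.

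**2012 ACM Subject Classification** Theory of computation, Design and analysis of algorithms

## 1 Introduction

A branching algorithm pays for every outcome of every branch, although it only needs to find one optimal solution. Something is known about that solution in advance: no exchange improves it. We use exchange arguments to show that many vertices are good choices at the same time, so that a random choice is cheaper than a case distinction.

We develop this idea for VERTEX COVER in two ways. One lowers the base of the exponential running time. The other shrinks an instance to a size linear in its distance from a bipartite graph.

**The Vertex Cover problem**

Given a graph $G$ on $n$ vertices and an integer $k$, VERTEX COVER asks for at most $k$ vertices that meet every edge. Harris and Narayanaswamy [4] solve it in $O^*(1.25284^k)$ time. Clinch, Gaspers, He, Mackenzie and Zhang [1] reach $O^*(1.25281^k)$ with computer-generated randomized rules. In terms of $n$, Xiao and Nagamochi [16] obtain $O^*(1.19951^n)$. The problem is also fixed-parameter tractable for smaller parameters, such as the size $\mathtt{oct}(G)$ of a minimum odd cycle transversal and the gap $k-\mathtt{LP}(G)$ [8].

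**Subexponential time**

Gaspers [3] reports two preprints, by OpenAI and by Anthropic, that claim a subexponential algorithm for #3-SAT. This would refute the Exponential Time Hypothesis (ETH). VERTEX COVER would then be subexponential in $n$ by [5], and Kundu et al. [7] derive a bound subexponential in $k$ from such a SAT algorithm. We know the two preprints only through that report, and none of our proofs uses them. If they are correct, every bound $c^k$ or $c^n$, ours included, is asymptotically superseded. We therefore prove an improvement for each of the two possibilities.

**Key contributions**

1. **Random vertex selection.** We bound from below the success probability of choosing a uniformly random vertex (Lemma 4). The argument is insensitive to triangles and needs no computer search.
2. **Linear compression.** For every $\varepsilon>0$, an instance with an odd cycle transversal of size $K$ compresses to $O_\varepsilon(K)$ vertices with success probability $\Omega_\varepsilon(2^{-\varepsilon K})$ (Theorem 11).
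3. **Improved running times.** Unconditionally, we obtain the bounds in Table 1. If ETH fails, we solve VERTEX COVER and ODD CYCLE TRANSVERSAL in $O^*(2^{\varepsilon\,\mathtt{oct}(G)})$ time for every $\varepsilon>0$ (Theorem 14).

| Max. degree | Parameter | New bound | Previous bound |
|---|---|---|---|
| $\Delta\le5$ | $n$ | $O^*(1.1702^n)$ | $O^*(1.17354^n)$ |
| | $k$ | $O^*(1.2394^k)$ | $O^*(1.24382^k)$ |
| $\Delta\le6$ | $n$ | $O^*(1.1826^n)$ | $O^*(1.18922^n)$ |
| | $k$ | $O^*(1.2473^k)$ | $O^*(1.25210^k)$ |
| $\Delta\le7$ | $n$ | $O^*(1.1905^n)$ | $O^*(1.19698^n)$ |
| unbounded | $n$ | $O^*(1.1905^n)$ | $O^*(1.19951^n)$ |
| | $k$ | $O^*(1.2473^k)$ | $O^*(1.25281^k)$ |

**Table 1** Bounds that do not rely on the failure of ETH. The previous bounds are those in Table 1 of [1].

*Remarks.* We do not improve the unconditional bounds of [1] for maximum degree 3 or 4. An unrefereed report of Robson [14] claims $O^*(1.1889^n)$ time with exponential space, whereas the algorithms in Table 1 use polynomial space. The most desirable form of Theorem 14 would have the still smaller parameter $k-\mathtt{LP}(G)$. We have neither proved nor refuted that form.

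**Comparison to prior work**

*(i) Selection.* A vertex that lies in no maximum independent set has two neighbors in each such set. Robson [13] used this fact for branching, and Nagy [10] used a related double count to bound the number of $k$-dominating independent sets. We average it over the whole graph, in the spirit of Paturi, Pudlák and Zane [11], and treat ties in the spirit of Scheder and Steinberger [15]. Sampling part of a solution before calling a parameterized algorithm is the idea of monotone local search [2].

*(ii) Measure.* Our measure and our deterministic rules come from [4], and the probabilistic form of Measure & Conquer comes from [1]. The rules of [1] are verified on local configurations. Ours is verified by one global inequality.

*(iii) Compression.* The passage from covers to cuts, and the use of closest cuts, are standard [6, 9, 12]. Kratsch and Wahlström [6] obtain kernels of polynomial size in this setting, but a subexponential algorithm needs linear size. The sparsification lemma [5] gives linear size at a cost of $2^{\varepsilon n}$, whereas we pay only $2^{\varepsilon K}$. We know of no earlier result of this kind for odd cycle transversals.

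**Roadmap**

Section 2 collects notation and cited results. Section 3 analyzes random selection, and Section 4 presents the compression. Section 5 derives the running times, and Section 6 lists open questions. Numerical checks are in Appendix A, and proofs not given in the text are in Appendix B.

## 2 Preliminaries

**Graph theory**

We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods, $\mathtt{VC}(G)$ for the vertex cover number, and $\mathtt{LP}(G)$ for its fractional relaxation. An *odd cycle transversal* is a vertex set whose removal leaves a bipartite graph. The *surplus* of an independent set $Y$ is $|N(Y)|-|Y|$. For an instance $(G,k)$, put
$$\alpha=n-k,\qquad r=k/\alpha,\qquad \mu=k-\mathtt{LP}(G).$$
The instance is *tight* if $k=\mathtt{VC}(G)$.

**Simplification and branching**

*Crown reduction* finds an independent set $Y$, deletes $N[Y]$, and lowers $k$ by $|N(Y)|$. It preserves $\mathtt{VC}(G)-k$ and leaves no independent set of negative surplus, so that afterwards $2\mu=k-\alpha$. A graph is *simplified* if every nonempty independent set has surplus at least 2, and no neighborhood $N(v)$ becomes a clique after removing at most one vertex. Such a graph has minimum degree at least 3.

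▶ **Lemma 1** ([4, Section 2]). *An instance can be simplified in polynomial time, starting with crown reduction. This preserves $\mathtt{VC}(G)-k$ and increases none of $\mu$, $k$ and $\alpha$.*

The claim about $\alpha$ is read off directly from the three rules in [4].

▶ **Lemma 2** ([4, Section 3 of the full version]). *Let $G$ be simplified, with maximum degree $d\ge6$. In polynomial time one can find subproblems with $\mathtt{VC}(G)-k=\min_i(\mathtt{VC}(G_i)-k_i)$ such that, for all $a,b\ge0$, the sum $\sum_i e^{-a(\mu-\mu_i)-b(k-k_i)}$ is at most its value for one of the following lists of decreases in $(\mu,k)$:*
$$[(1,3),(1,5)],\qquad[(\tfrac12,2),(2,5)],\qquad[(\tfrac12,1),(\tfrac52,d)].$$
*The first list is also available in every simplified graph that has an independent set of surplus 2 and size at least 3.*

▶ **Lemma 3** ([4], algorithm `Branch5`; see also [1, Section 5]). *On graphs of maximum degree 5, VERTEX COVER can be solved in $O^*(e^{0.38\mu+0.0975k})$ time.*

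Both constants are rounded up.

**Measure & Conquer**

For $|q|\le p$, define
$$\varphi_{p,q}=\begin{cases}2q\mu+(p-q)k&\text{if }q\ge0,\\ pk-q\alpha&\text{if }q<0.\end{cases}$$
Simplification does not increase $\varphi_{p,q}$, and after crown reduction it equals $pk-q\alpha$ in both cases.

Call $(p,q)$ *attainable* if some algorithm runs in expected polynomial time, never accepts a no-instance, and accepts each tight instance with probability at least $e^{-\varphi_{p,q}}$. By repeating it for each budget up to $k$, an attainable pair $(p,0)$ gives a bounded-error algorithm with running time $O^*(e^{pk})$. Likewise $(p,-p)$ gives $O^*(e^{pn})$.

As in [1, Lemma 2], a branching rule with $\sum_i e^{\varphi_i}\le e^{\varphi}$ is applied by entering branch $i$ with probability $e^{\varphi_i-\varphi}$. An algorithm with running time $O^*(e^\varphi)$ is used by running it with probability $e^{-\varphi}$. Instances with $\mu<0$ or $\alpha\le0$ are answered directly.

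## 3 Measure & Conquer for Random Vertex Selection

To *select* a vertex $u$ is to replace $(G,k)$ by $(G-N[u],k-\deg u)$. This preserves tightness if $u$ belongs to $V^*$, the union of all maximum independent sets. In a simplified graph, selecting $u$ and then applying crown reduction lowers $\varphi_{p,q}$ by at least
$$\gamma(u)=\min\{p|N(Y)|-q|Y| : Y\text{ independent},\ u\in Y\}.$$
Since surpluses are at least 2, we have $\gamma(u)\ge3p-q$. Selecting a uniformly random vertex is therefore affordable whenever $\sum_{u\in V^*}e^{\gamma(u)}\ge n$.

Most vertices outside a maximum independent set have two neighbors in it, so its average degree is roughly $2r$ or more. The next lemma makes this precise. Put
$$E_\Delta(r)=e^{p\min(2r,\Delta)-q}+\max(0,2r-\Delta)\,e^{3p-q},$$
and consider three regimes:

- **(A)** $\Delta\in\{5,6\}$, $0<q\le p/2$ and $p\le0.27$;
- **(B)** $\Delta=7$, $0<q\le p/3$ and $p\le0.27$;
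- **(C)** $\Delta=9$, $-p\le q\le0$ and $p\le0.222$.

▶ **Lemma 4.** *Let $(G,k)$ be tight and simplified, with maximum degree at most $\Delta$, in one of the three regimes. In (A) and (B), assume also that no independent set of size at least 3 has surplus 2. Then $\sum_{u\in V^*}e^{\gamma(u)}\ge\alpha E_\Delta(r)$.*

Vertices of larger degree are handled by branching. In (A) and (B), the rules of Lemma 2 are affordable if
$$e^{q-3p}+e^{3q-5p}\le1,\qquad e^{q-2p}+e^{q-5p}\le1,\qquad e^{-p}+e^{(\Delta-4)q-(\Delta+1)p}\le1.\tag{1}$$
In (C), we either put a vertex of degree at least 10 into the cover or select it. This is affordable if
$$e^{-p}+e^{q-10p}\le1.\tag{2}$$

▶ **Lemma 5.** *Let $(p',q')$ be attainable, let $0.17\le p<p'$, and suppose that $r_0=(q'-q)/(p'-p)$ is at least $2.5$. Let $(p,q,\Delta)$ lie in one of the regimes and satisfy its constraint, (1) or (2). If $E_\Delta(r_0)\ge1+r_0$, then $(p,q)$ is attainable.*

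**Proof.** Simplify the instance. If $r\le r_0$, then $\varphi_{p',q'}\le\varphi_{p,q}$, and we call the algorithm for $(p',q')$. Otherwise we branch as long as the degree or surplus hypothesis of Lemma 4 fails. When both hold, we select a uniformly random vertex and recurse.

At any $r\ge2.5$ with $E_\Delta(r)\ge1+r$, the slope of $E_\Delta$ is at least $\min(2p(1+r),2)>1$. Hence $E_\Delta(r)\ge1+r$ for all $r\ge r_0$. By Lemma 4 and induction on $n$, a tight instance is accepted with probability at least $\frac{\alpha}{n}E_\Delta(r)e^{-\varphi}\ge e^{-\varphi}$. ◀

Simplification can raise degrees, so bounded-degree inputs need a variant that only deletes vertices.

▶ **Lemma 6.** *Let $\Delta\in\{5,6\}$, $-p\le q\le0$ and $p\le0.222$. Let $(p',q')$ be attainable on graphs of maximum degree $\Delta$, with $p<p'$, and let $r_0=(q'-q)/(p'-p)$. If $e^{\Delta p-q}(2r_0-\Delta+1)\ge1+r_0$, then $(p,q)$ is attainable on these graphs.*

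## 4 Compression Framework

Let $Z$ be an odd cycle transversal of $G$ of size at most $K$, where $K\ge1$. Subsection 4.1 turns the instance into a cut problem, in which it suffices to find $O(K)$ vertices that contain an optimal cut. Subsection 4.2 describes a local search for these vertices, and Subsection 4.3 assembles the algorithm.

### 4.1 From covers to cuts

Apply crown reduction. Let $S$ be the larger side of a bipartition of $G-Z$, and let $X=V(G)\setminus S$. Every edge inside $X$ has an endpoint in $Z$. By Hall's theorem, some matching saturates $S$. The set $X_0$ of unmatched vertices has size $|X|-|S|\le K$.

Define a digraph $H$ on $X$ with an arc $x\to y$ whenever $x\ne y$ and $x$ is adjacent to the mate of $y$. For $R\subseteq X$, let
$$\partial R=(X_0\cup N_H^+(R))\setminus R.$$
Counting mates gives $|\partial R|=|X_0|+|N(R)\cap S|-|R|$, so $|\partial R|$ is submodular. If $R$ is independent in $G$, then so is $R\cup(S\setminus N(R))$, and the complement of this set has size $|S|+|\partial R|$. Consequently,
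$$\mathtt{VC}(G)=|S|+\min\{|\partial R| : R\subseteq X\text{ independent in }G\}.$$
For the analysis, fix a minimizer $R$ with as few vertices as possible, and put $D=\partial R$ and $F=X\setminus R$. Note that $|D|\le|\partial\emptyset|\le K$.

▶ **Lemma 7.** *Given $U$ with $X_0\subseteq U\subseteq X$, one can compute in polynomial time a graph $G'$ with at most $2|U|$ vertices and an integer $t$ with the following properties. Every vertex cover of $G'$ can be turned efficiently into one of $G$ with at most $t$ more vertices. If $D\subseteq U$, then $\mathtt{VC}(G)=\mathtt{VC}(G')+t$.*

For $W\subseteq X$, define
$$\rho(W)=\min\{|\partial Q| : Q\subseteq X\setminus W\},\qquad \mathrm{cl}(W)=\{x\in X:\rho(W\cup\{x\})=\rho(W)\}.$$
The function $\rho$ is monotone, takes integer values in $[0,K]$, and is computable by a minimum cut algorithm.

▶ **Lemma 8.** *If $W\subseteq F$, then $\mathrm{cl}(W)\subseteq F$.*

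**Proof.** Let $x\in\mathrm{cl}(W)$, and choose $Q$ disjoint from $W\cup\{x\}$ with $|\partial Q|=\rho(W)$. Since $R\cup Q$ avoids $W$, we have $|\partial(R\cup Q)|\ge|\partial Q|$. Submodularity gives $|\partial(R\cap Q)|\le|\partial R|$. The choice of $R$ then forces $R\subseteq Q$, so $x\notin R$. ◀

### 4.2 Guards and exploration

The algorithm maintains a set $U\supseteq Z\cup X_0$ of *kept* vertices and a set $P$ of *pinned* vertices. The aim is to reach $D\subseteq U$ while maintaining $P\subseteq F$.

The *guards* are the sets $N_H^-(w)$ for $w\in U$ and $N_G(z)\cap X$ for $z\in Z$, counted with multiplicity. For a guard $T$, let $B(T)$ be the set of vertices of $H-U$ that have a path to $T\setminus U$ in $H-U$, possibly of length zero. The guard is *exposed* if $T\subseteq F$ and $B(T)$ meets $D$.

▶ **Lemma 9.** *At least $|D\setminus U|$ guards are exposed.*

**Proof.** Let $Q$ be the set of vertices reachable from $D\setminus U$ in $H[F\setminus U]$, including $D\setminus U$ itself. Let $W$ consist of the vertices of $(U\cap F)\setminus D$ that have an in-neighbor in $Q$. Let $Y$ consist of the vertices of $Z\cap R$ that are adjacent to $Q$ in $G$.

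For $w\in W$, the guard $N_H^-(w)$ avoids $R$ because $w\notin R\cup\partial R$. For $z\in Y$, the guard $N_G(z)\cap X$ avoids $R$ because $R$ is independent. All these guards meet $Q$, so they are exposed.

The set $R'=(R\setminus Y)\cup Q$ is independent in $G$, since $Q\cap Z=\emptyset$ and every edge inside $X$ meets $Z$. Moreover, $\partial R'\subseteq(D\cap U)\cup W\cup Y$. The optimality of $R$ gives $|W|+|Y|\ge|D\setminus U|$. ◀

**Algorithm 1** `Explore`$(T,L)$

1. Set $W\leftarrow P$.
2. Find a vertex $x\notin\mathrm{cl}(W)$ that lies in $T$ or has an out-neighbor in $B(T)\cap\mathrm{cl}(W)$. If there is none, stop.
3. *Pick* $x$ by adding it to $W$. If $x\notin T$, record one such out-neighbor as a *witness*.
4. If fewer than $L$ vertices have been picked, return to step 2.

Ties are broken deterministically. Each pick increases $\rho(W)$, and at most $L$ witnesses are recorded.

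▶ **Lemma 10.** *Let $P\subseteq F$ and let $T$ be exposed. Then `Explore`$(T,L)$ either picks $L$ vertices, all in $F$, or records a witness in $D\setminus U$.*

**Proof.** Suppose that some pick lies in $R$, and let $x$ be the first one. Then $x\notin T$, so $x$ has a witness. The witness lies outside $U$, and by Lemma 8 it lies in $F$. Being an out-neighbor of $R$, it belongs to $D$.

Now suppose that all picks lie in $F$ and the procedure stops in step 2. Then $T\subseteq\mathrm{cl}(W)$. By induction on the distance to $T$, the set $B(T)$ and all its in-neighbors lie in $\mathrm{cl}(W)\subseteq F$. But $B(T)$ contains a vertex of $D\setminus X_0$, and such a vertex has an in-neighbor in $R$. This is a contradiction. ◀

We call an exposed guard *long* in the first case of Lemma 10, and a *hit* in the second.

### 4.3 Algorithm overview

Pinning the picks of a long guard raises $\rho(P)$ by at least $L$, which pays for guessing the guard. Keeping the witnesses of a hit makes progress on $D$. Keeping wrong witnesses only enlarges $U$, so no correct guess is needed there. The difficulty is that a larger $U$ makes guesses more expensive and so forces a larger $L$. It suffices for $L$ to grow like $\ln(|U|/K)$, and this is slow enough to keep $|U|$ linear in $K$.

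Fix $0<\varepsilon<1$ and let $c=(3+\ln(8/\varepsilon))/\varepsilon$.

**Algorithm 2** `Compress`

1. Set $U\leftarrow Z\cup X_0$, $P\leftarrow\emptyset$, $m\leftarrow3K$ and $i\leftarrow0$.
2. While $i\le\log_2K$, put $\lambda=K/2^i$, $\theta=\varepsilon(\lambda/m)^2$ and $L=\lceil c(i+1)\ln(m/K)\rceil$. Run `Explore`$(T,L)$ for a uniformly random guard $T$, and do one of the following:
   - *pin*, with probability $\theta$: add the picks to $P$;
   - *advance*, with probability $\theta$: increase $i$ by one;
   - *keep*, otherwise: add the witnesses to $U$ and increase $m$ by $L$.
3. Apply Lemma 7 to $U$.

The loop is cut off before $m$ exceeds $C_0K$, and after $(C_0+3)K$ iterations. The constant $C_0=C_0(\varepsilon)$ is chosen in the proof of the following theorem.

▶ **Theorem 11.** *For every $\varepsilon>0$ there are a constant $C$ and a randomized polynomial-time algorithm with the following behavior. Given $G$ and an odd cycle transversal of size at most $K$, it outputs a graph $G'$ with at most $CK$ vertices and an integer $t$. Every vertex cover of $G'$ can be turned efficiently into one of $G$ with at most $t$ more vertices. With probability at least $2^{-\varepsilon K}/C$, we have $\mathtt{VC}(G)=\mathtt{VC}(G')+t$.*

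## 5 Running Time Analysis

We first apply Lemma 5 repeatedly, starting from Lemma 3.

▶ **Theorem 12.** *VERTEX COVER has randomized polynomial-space algorithms running in $O^*(1.2473^k)$ time and in $O^*(1.1905^n)$ time.*

**Proof.** The pair $(0.2875,0.19)$ satisfies (1) with $\Delta=5$. It is therefore attainable: simplify and branch until the maximum degree is at most 5, and then use Lemma 3. Lemma 5 with $\Delta=5$ now shows that $(0.2652,0.1326)$ is attainable. Appendix A contains the numerical checks for this proof.

Let $t_0=2.7338\ldots$ solve $\ln(1+t)=0.5304t-0.1326$, and define
$$p(t)=\frac{t+c_0-\ln(1+t)}{t^2},\qquad q(t)=2t\,p(t)-\ln(1+t),$$
where $c_0=0.56569\ldots$ is chosen so that $p(t_0)=0.2652$. Then $q(t_0)=0.1326$. On $[t_0,4.3]$ the function $p$ decreases, and $dq/dp=t$. We have $q(t^*)=0$ at $t^*\approx3.301$, and $p(t^{**})+q(t^{**})=0$ at $t^{**}\approx4.2625$.

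Fix a small $\delta>0$. We claim that $(p(t),q(t)-\delta)$ is attainable whenever $t\ge t_0$ and $p(t)+q(t)\ge\delta$. This holds at $t_0$, because lowering $q$ only increases the measure of a simplified instance.

Suppose that it holds at $t'$, and let $t'<t\le t'+\delta$. In Lemma 5, the mean value theorem gives $r_0\in[t',t]$. Since $2p(t)<1$,
$$2p(t)r_0-q(t)+\delta=\ln(1+t)-2p(t)(t-r_0)+\delta\ge\ln(1+r_0).$$
Use $\Delta=6$ if $t\le3$. Beyond that, use $\Delta=7$ while $q(t)>\delta$, and $\Delta=9$ afterwards. In each case $2r_0\le\Delta$, so the displayed inequality gives $E_\Delta(r_0)\ge1+r_0$. Appendix A verifies the other hypotheses of Lemma 5, and the claim follows in finitely many steps.

Choosing $t$ with $q(t)=\delta$ gives an attainable pair $(p(t),0)$. Choosing $t$ with $p(t)+q(t)=\delta$ gives $(p(t),-p(t))$. For small $\delta$ the theorem follows from
$$p(t^*)<0.22098<\ln1.2473,\qquad p(t^{**})<0.17435<\ln1.1905.$$
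◀

▶ **Theorem 13.** *For maximum degree 5, VERTEX COVER has randomized algorithms running in $O^*(1.2394^k)$ time and in $O^*(1.1702^n)$ time. For maximum degree 6, it has one running in $O^*(1.1826^n)$ time.*

**Proof.** Apply Lemma 6 to each row below. The starting pairs of the first and third rows are attainable by the proof of Theorem 12.

| $\Delta$ | $(p',q')$ | $(p,q)$ | $r_0$ | $e^{\Delta p-q}(2r_0-\Delta+1)$ |
|---|---|---|---|---|
| 5 | $(0.2652,\ 0.1326)$ | $(0.2146,\ 0)$ | 2.6206 | 3.629 |
| 5 | $(0.2146,\ 0)$ | $(0.1571,\ -0.1571)$ | 2.7322 | 3.758 |
| 6 | $(0.221,\ 0)$ | $(0.1677,\ -0.1677)$ | 3.1463 | 4.181 |

◀

Finally, the compression transfers any subexponential algorithm to the smaller parameter.

▶ **Theorem 14.** *Suppose that VERTEX COVER can be solved in $O^*(2^{\delta n})$ time for every $\delta>0$; by [5], this holds if ETH fails. Then for every $\varepsilon>0$, a randomized algorithm finds a minimum vertex cover and a minimum odd cycle transversal of $G$ in $O^*(2^{\varepsilon\,\mathtt{oct}(G)})$ time, with probability at least $2/3$.*

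**Proof.** Suppose first that a transversal of size $K$ is given. Run Theorem 11 independently $O^*(2^{\varepsilon K})$ times. Solve each output with $\delta=\varepsilon/C$, using self-reduction to obtain a cover, and return the smallest resulting cover of $G$. This takes $O^*(2^{2\varepsilon K})$ time and fails with probability at most $1/(3(n+1))$.

To find a minimum transversal, add the vertices one at a time as in [12]. Let $G_j$ be the graph on the first $j$ vertices. A minimum transversal of $G_{j-1}$ together with the new vertex is a transversal $Z$ of $G_j$, and $|Z|\le\mathtt{oct}(G)+1$. The two copies of $Z$ form a transversal of the Cartesian product $G_j\,\square\,K_2$, so the first paragraph finds a maximum independent set of this product. Such a set is a pair of disjoint independent sets of $G_j$ of maximum total size. The complement of their union is a minimum transversal of $G_j$.

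There are $n+1$ calls in total, each with $K\le2\,\mathtt{oct}(G)+2$ as long as no earlier call has failed. Rescaling $\varepsilon$ completes the proof. ◀

The converse of Theorem 14 holds for randomized algorithms, since $\mathtt{oct}(G)\le n$.

## 6 Conclusion

Averaging over an optimal solution lowers the base for VERTEX COVER to $1.2473$ in terms of $k$ and to $1.1905$ in terms of $n$. A second exchange argument shows that subexponential time in $n$ is equivalent to subexponential time in $\mathtt{oct}(G)$, for randomized algorithms.

The main open question is whether Theorem 11 holds with $k-\mathtt{LP}(G)$ in place of $K$. The cut formulation extends to that setting, but the edges inside $X$ need no longer meet a small set, and Lemma 9 depends on this. We also leave open the derandomization of our algorithms.

## A Measure constraints

**The first two pairs.** With $\Delta=5$, the left sides of (1) are at most $0.94$, $0.97$ and $0.97$ for $(0.2875,0.19)$. For $(0.2652,0.1326)$ they are at most $0.92$, $0.98$ and $0.9997$. In the step between these pairs, $r_0=2.5739\ldots$ and $E_5(r_0)>3.585$.

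**The curve.** We use the following approximate values.

| $t$ | $t_0$ | $3$ | $t^*$ | $t^{**}$ |
|---|---|---|---|---|
| $p(t)$ | 0.26520 | 0.24216 | 0.22097 | 0.17434 |
| $q(t)$ | 0.13260 | 0.06664 | 0 | −0.17434 |

The ratio $q/p$ decreases in $t$, equals $1/2$ at $t_0$, and is below $1/3$ at $t=3$. So the regimes apply as stated in Theorem 12.

A form $ap-bq$ has derivative $(a-bt)\,dp/dt$. Hence each form below is monotone on its interval, and its lower bound comes from an endpoint.

| Interval | $\Delta$ | $p$ | $2p-q$ | $5p-q$ | $5p-3q$ | $(\Delta+1)p-(\Delta-4)q$ |
|---|---|---|---|---|---|---|
| $[t_0,3]$ | 6 | 0.2421 | 0.397 | 1.144 | 0.928 | 1.561 |
| $[3,t^*]$ | 7 | 0.2209 | 0.417 | 1.104 | 1.010 | 1.737 |

Together with $3p-q=(2p-q)+p$, these bounds make every left side of (1) smaller than $0.996$. On all of $[t_0,t^{**}]$ we have $p\ge0.1743$ and $10p-q\ge1.917$, so the left side of (2) is below $0.99$. Replacing $q$ by $q-\delta$ only lowers these left sides.

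## B Proofs

**Proof of Lemma 4.** Fix a maximum independent set $I$, so that $|I|=\alpha$. For $v\notin I$, let $d_I(v)\ge1$ be its number of neighbors in $I$, and call $v$ *movable* if $v\in V^*$. Every $v$ with $d_I(v)=1$ is movable. Define
$$\eta(v)=\begin{cases}1-2/d_I(v)&\text{if }d_I(v)\ge3,\\ 1/3&\text{if }d_I(v)=2\text{ and }v\text{ is movable},\\0&\text{otherwise}.\end{cases}$$
Call $v$ *special* if $\eta(v)>0$, in which case $\eta(v)\ge1/3$. For $u\in I$, put
$$\ell(u)=\frac{p\deg u-q-\gamma(u)}{p},\qquad s(u)=\sum_{v\in N(u)}\eta(v).$$
We first prove
$$\sum_{u\in I}\ell(u)\le\sum_{u\in I}s(u).\tag{3}$$
If $q\le0$, then $\ell=0$ and there is nothing to prove. So let $\kappa=q/p>0$. In both remaining regimes, $\kappa\le1/2$ and $\kappa(\Delta-4)\le1$.

*Structure of a loss.* Let $u\in I$ have $\ell(u)>0$, and let $Y$ attain $\gamma(u)$. Since $I$ is maximum, $Y\setminus I$ has at least $|Y\setminus I|$ neighbors in $I$, and none of them is a neighbor of $Y\cap I$. As $q\le p$, the set $Y\cap I$ also attains $\gamma(u)$, so we may assume $Y\subseteq I$.

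Put $J=Y\setminus\{u\}$ and $O=N(J)\setminus N(u)$. Then $\ell(u)=\kappa|J|-|O|$. If $|J|\ge2$, then $Y$ has surplus at least 3, which means
$$|J|-|O|\le\deg u-4.\tag{4}$$
Thus $|J|-|O|\le\Delta-4$, and this also holds when $|J|=1$. It follows that $\ell(u)\le1-(1-\kappa)|O|$, and hence $|O|\le1$.

Let $x\in J$. The non-special common neighbors of $x$ and $u$ have no other neighbor in $I$ and are not movable. They form a clique, since two non-adjacent ones could replace $x$ and $u$ in $I$. As $G$ is simplified, at least two neighbors of $x$ lie outside this clique. So $x$ has at least $2-|O|$ special neighbors in $N(u)$.

*Case $|O|=1$.* Here $|J|\ge3$ and $\ell(u)\le1/2$. Either $u$ has two special neighbors, or it has one that is adjacent to all of $J$ and so has $d_I\ge4$. In both cases $s(u)\ge1/2$.

*Case $O=\emptyset$.* Here $\ell(u)=\kappa|J|\le1$ and $s(u)\ge2/3$. If $N(J)$ contains three special vertices, then $s(u)\ge1$. Otherwise it contains exactly two, both adjacent to all of $J$, and $|J|\ge3$ again gives $s(u)\ge1$.

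Therefore $\ell(u)>s(u)$ is possible only when $J=\{x,x'\}$, the set $N(J)$ has exactly two special vertices, and $\kappa>1/3$. In this situation $\Delta\le6$ and $\ell(u)-s(u)\le1/3$. Each of $x$ and $x'$ has a further neighbor, and every such neighbor is shared only with $u$ among the vertices of $I$. In particular, $\deg x\le5$, and $x$ determines $u$.

We claim that $\ell(x)=0$. If not, apply the analysis above to $x$. The first case would give $\deg x\ge6$ by (4). The second case would give some $y\in I\setminus\{x\}$ with $N(y)\subseteq N(x)$. Since $\deg y\ge3$, one neighbor of $y$ is not special, so $y=u$. But $u$ shares a neighbor with $x'$ that is not adjacent to $x$. This proves the claim.

Hence $s(x)-\ell(x)\ge2/3$, which covers the deficit of $u$. No $x$ is charged twice, and (3) follows.

*Averaging.* Let $\beta\alpha$ be the number of movable vertices. The quantity $d_I(v)(1-\eta(v))$ equals 2 if $v$ is not movable, and is at least 1 otherwise. By (3),
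$$\frac1\alpha\sum_{u\in I}\gamma(u)\ge p(2r-\beta)-q.$$
Counting the edges at $I$ also gives $2r-\beta\le\Delta$. Jensen's inequality on $I$, and the bound $\gamma\ge3p-q$ on movable vertices, yield
$$\frac1\alpha\sum_{u\in V^*}e^{\gamma(u)}\ge e^{p(2r-\beta)-q}+\beta e^{3p-q}.$$
In every regime $pe^{p(\Delta-3)}\le1$, so the right side increases with $\beta$ on $\beta\ge\max(0,2r-\Delta)$. Its value at the left endpoint is $E_\Delta(r)$. ◀

**Proof of Lemma 6.** Exhaustively apply crown reduction, and select every vertex whose neighborhood is a clique. These steps preserve tightness and the degree bound, and they do not increase the measure. If $r\le r_0$, call the algorithm for $(p',q')$. Otherwise select a uniformly random vertex. Selecting $u$ lowers the measure by $p\deg u-q$.

Let $I$ be a maximum independent set of least total degree. Consider $u\in I$ of degree $d=\Delta-h$, and suppose that $j$ of its neighbors have no other neighbor in $I$. Each of them can replace $u$, so it lies in $V^*$ and has degree at least $d$. They form a clique because $I$ is maximum, and therefore $j+1\le d$. We claim that
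$$(1+j)e^{-ph}\ge1+j-h.$$
This is trivial for $h=0$. For $h=1$ it follows from $j\le4$ and $e^{-p}\ge4/5$. For $h\ge2$ it follows from $(1+j)p\le1$.

The sum of $d+j$ over $u\in I$ is at least $2k$. Summing the claim over $I$ therefore gives
$$\sum_{u\in V^*}e^{p\deg u-q}\ge\alpha\,e^{\Delta p-q}(2r-\Delta+1).$$
For $r\ge r_0$ the right side is at least $\alpha(1+r)=n$, and induction on $n$ finishes the proof. ◀

**Proof of Lemma 7.** For $u\in U$, let $A(u)$ consist of $u$ and all vertices reachable from $u$ in $H$ by a path whose later vertices avoid $U$. Let $S'$ be the set of mates of $U\setminus X_0$. The vertices of $G'$ are those of $S'$, together with each $u\in U$ for which $A(u)$ is independent in $G$. Join $u$ to $s\in S'$ if $s$ has a neighbor in $A(u)$. Join $u$ to $u'$ if $G$ has an edge between $A(u)$ and $A(u')$.

Let $R'\subseteq U$ be independent in $G'$, and put $R''=\bigcup_{u\in R'}A(u)$. Then $R''$ is independent in $G$, with $R''\cap U=R'$ and $\partial R''\subseteq U$. Counting mates shows that the largest independent set of $G'$ meeting $U$ exactly in $R'$ has size $|U|-|\partial R''|$. The set $R''$ gives a cover of $G$ of size $|S|+|\partial R''|$. So the first property holds with $t=|S|+|U|-|V(G')|$.

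If $D\subseteq U$, take $R'=R\cap U$. Then $R''\subseteq R$ and $\partial R''\subseteq D$, which gives equality. ◀

**Proof of Theorem 11.** By Lemma 7, it suffices to bound the probability that Algorithm 2 ends with $D\subseteq U$. The vertices placed in the cover by the initial crown reduction are added to $t$. Throughout, $|U|\le m$, and there are at most $2m$ guards.

*A guided process.* We compare the algorithm with a process that knows $R$ and is never cut off. Let $b_i=\exp(\varepsilon2^{i/2})$. In each iteration the process acts as follows.

- If $|D\setminus U|\le\lambda/2$, it advances.
- Otherwise, if at least $\lambda/4$ guards are long, it pins the picks of a uniformly random long guard.
- Otherwise, at least $\lambda/4$ guards are hits, by Lemmas 9 and 10. It keeps the witnesses of a random guard, chosen with weight $b_i$ for each hit and weight 1 for every other guard.

This process maintains $P\subseteq F$ and $|D\setminus U|\le\lambda$. Hence it keeps at most $\lambda$ hits for each value of $i$. The values of $L$ over all its pins sum to at most $K$, since $\rho(P)\le K$. When it leaves the loop, $|D\setminus U|<1$.

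*Size.* Let $\psi=\ln\ln(m/K)$. A keep step increases $\psi$ by at most
$$\frac{L}{m\ln(m/K)}\le\frac{2c(i+1)}{m}.$$
It chooses a hit with probability $\pi\ge\min\{1/2,\ b_i\lambda/(16m)\}$, so that
$$\frac1m\le\pi\Bigl(\frac1K+\frac{16}{b_i\lambda}\Bigr).$$
For a fixed $i$, the expected sum of $\pi$ over all keep steps is the expected number of hits, which is at most $\lambda$. The expected total increase of $\psi$ is therefore at most
$$\Gamma=\sum_{i\ge0}2c(i+1)\bigl(2^{-i}+16/b_i\bigr),$$
a finite constant depending only on $\varepsilon$.

By Markov's inequality, with probability at least $1/2$ the process ends with $m\le C_0K$, where $C_0=3^{\exp(2\Gamma)}$. Call such a run *good*. A good run has at most $(C_0+3)K$ iterations, so the cutoff does not affect it.

*Probability.* Fix a good run. We bound the ratio of its probability under Algorithm 2 to its probability under the guided process, one step at a time.

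- A pin contributes at least $\theta\lambda/(8m)=\varepsilon(\lambda/m)^3/8\ge e^{-\varepsilon L}$, by the choice of $c$. All pins together contribute at least $e^{-\varepsilon K}$.
- A keep step contributes at least $1-2\theta\ge e^{-4\theta}$, divided by $b_i$ if it chooses a hit. The values of $m$ at keep steps are distinct integers, each at least $3K$. So the sum of $\theta$ over these steps is at most $\varepsilon K^2\sum_{m\ge3K}m^{-2}\le\varepsilon K$. The factors $b_i$ have product at most $\exp(\varepsilon K\sum_i2^{-i/2})\le e^{4\varepsilon K}$.
- Each of the at most $1+\log_2K$ advances contributes $\theta\ge\varepsilon/(C_0K)^2$.

Summing over all good runs, Algorithm 2 succeeds with probability at least
$$\tfrac12\exp\bigl(-9\varepsilon K-O_\varepsilon(\log^2(2K))\bigr).$$
Its output has at most $2C_0K$ vertices. Rescaling $\varepsilon$ and enlarging $C$ gives the theorem. ◀
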